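# Local Dependence and Data Analysis Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The data analysis logic DAL of Fariñas del Cerro and Orłowska (1985) is the modal logic of equivalence relations under intersection and transitive closure of union. In epistemic terms, it nests distributed and common knowledge to any depth. DAL is known to be decidable in doubly exponential time. Its axiomatization, its finite model property and its exact complexity have remained open.

We settle all three questions. DAL is axiomatized by S5, lattice monotonicity and induction, it has the finite model property, and its satisfiability problem is ExpTime-complete. No finite set of axiom schemata is complete for it. The positive results extend to DAL with local dependence atoms between arbitrary terms, where finitely many schemata do suffice.

Our method comes from the reduction of local dependence to guarding by van Benthem, ten Cate and Koudijs, who replace dependence atoms by fresh predicates subject to guarded axioms. We show that such predicates can also stand in for intersection, and that the intended semantics can then be restored in a finite model.

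## 1 Introduction: from dependence to data analysis

The data analysis logic DAL [8] reasons about objects that are known only up to indiscernibility. Each attribute determines an equivalence relation. Compound relations are formed by intersection, $s\sqcap t$, and by transitive closure of union, $s\sqcup t$, and each term $t$ gives a modality $[t]$. If attributes are read as agents, then $[a\sqcap b]$ is distributed knowledge and $[a\sqcup b]$ is common knowledge. For background, see [6].

The usual techniques for the two operations conflict. Transitive closure is handled by filtration, which enlarges intersections. Intersection is handled by unraveling into a tree. But a witness for $\langle(a\sqcup b)\sqcap c\rangle\varphi$ must be reached both by a $c$-step and by a path of $a$- and $b$-steps, and this can force a cycle. Complete calculi have been found for restricted versions of the logic. One may assume that any two classes through a point are comparable by inclusion [9, 5], keep only intersections [7, 16], or allow a single layer of joins over intersections, as in the common distributed knowledge of Baltag and Smets [3].

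For full DAL, decidability was a long-standing problem until Lutz [15] derived it from that of ICPDL, propositional dynamic logic with intersection and converse. The best known upper bound is 2ExpTime, by Göller, Lohrey and Lutz [10], whose sharper ExpTime bound needs a fixed limit on intersection width. The known lower bound is ExpTime [11]. The embedding into ICPDL provides no calculus for DAL. Nor does it provide finite models, since ICPDL lacks the finite model property. To our knowledge, this is where the three questions have stood.

Our approach starts from the logic of functional dependence LFD [2]. Its atoms $D_Vu$ say that the current values of the variables in $V$ determine the value of $u$. These atoms are not guarded. Van Benthem, ten Cate and Koudijs [4] nevertheless reduced LFD to the guarded fragment. They replace each atom by a fresh *proxy* predicate, and add a guarded set-up formula imposing projection, transitivity and transfer on the proxies. A representation theorem then makes the proxies into real dependencies.

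We use this device to remove intersection. We add to DAL dependence atoms $D_st$ for all terms $s,t$, obtaining a logic DAL$^D$, and pass to their proxies. The term $s\sqcap t$ then names an independent relation, connected to $s$ and $t$ only through the proxies. This gives the following results.

- DAL and DAL$^D$ have the finite model property (Theorem 5.1).
- Satisfiability is ExpTime-complete for both logics (Theorem 5.2). For DAL$^D$, we know of no earlier proof even of decidability.
- Both logics have simple complete Hilbert systems (Theorem 5.3).
- DAL$^D$ is axiomatized by finitely many schemata, whereas DAL is not (Theorem 5.5).

The main new step is the representation theorem of Section 4, which restores intersections, joins and dependencies at once. It draws on three earlier ideas. Attaching a path to an edge in order to realize a join goes back to Jónsson [12] and Pudlák [19]. Gluing copies of a finite structure along a finite group follows Otto [17]. The group itself is supplied by Auinger, Bitterlich and Otto [1].

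## 2 Preliminaries

### 2.1 DAL and Local Dependence

**Definition 2.1** (Syntax). Let $a$ range over attributes and $Q$ over proposition letters. The terms and formulas of DAL$^D$ are

$$t::=a\mid 1\mid t\sqcap t\mid t\sqcup t,\qquad\qquad \varphi::=Q\mid D_st\mid\neg\varphi\mid\varphi\wedge\varphi\mid[t]\varphi .$$

DAL is the fragment without $1$ and without the atoms $D_st$. We write $\langle t\rangle$ for $\neg[t]\neg$.

**Definition 2.2** (Semantics). A *model* $M$ consists of a nonempty set $W$, an equivalence relation $\sim_a$ on $W$ for each attribute, and a valuation of the letters. Put

$$\sim_1\;=\;W\times W,\qquad \sim_{s\sqcap t}\;=\;\sim_s\cap\sim_t,\qquad \sim_{s\sqcup t}\;=\;(\sim_s\cup\sim_t)^*.$$

Let $[w]_t$ be the $\sim_t$-class of $w$. The Boolean clauses are standard, and

$$M,w\models[t]\varphi\ \text{ iff }\ M,v\models\varphi\text{ for all }v\in[w]_t,\qquad\quad M,w\models D_st\ \text{ iff }\ [w]_s\subseteq[w]_t .$$

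The modalities and dependence atoms of LFD correspond to intersections of attributes, with $1$ as the empty intersection. The comparison atoms of [3] also relate intersections only. In DAL$^D$, joins may occur anywhere in either argument of $D$.

### 2.2 Two Hilbert Systems

Both systems contain all tautologies, the S5 axioms for every $[t]$, modus ponens, necessitation for every $[t]$, and the schema

$$\text{(Induction)}\qquad [s\sqcup t](\varphi\to[s]\varphi\wedge[t]\varphi)\to(\varphi\to[s\sqcup t]\varphi).$$

**Definition 2.3** (The system for DAL). The system $\mathbf H$ adds

$$\text{(Monotonicity)}\qquad [t]\varphi\to[s]\varphi,\quad\text{provided that } s\le t \text{ holds in all lattices.}$$

The proviso is decidable by Whitman's algorithm [21].

**Definition 2.4** (The system for DAL$^D$). The system $\mathbf H^D$ adds instead:

- (Order) $\ D_tt$; $\ D_rs\wedge D_st\to D_rt$; $\ D_r(s\sqcap t)\leftrightarrow D_rs\wedge D_rt$; $\ D_s(s\sqcup t)$; $\ D_t(s\sqcup t)$; $\ D_t1$.
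- (Locality) $\ D_st\to[s]D_st$.
- (Transfer) $\ D_st\to([t]\varphi\to[s]\varphi)$.
- (Join) $\ [s\sqcup t](D_sr\wedge D_tr)\to D_{s\sqcup t}\,r$.

The first three groups adapt axioms of [2, 3]. Both systems are sound. Monotonicity holds because the equivalence relations on a set form a lattice. For Join, the antecedent at $w$ ensures that a path of $s$- and $t$-steps from $w$ never leaves $[w]_r$. The remaining cases are immediate.

### 2.3 Finite Approximations of Free Groups

Let $I$ be a finite alphabet whose letters act as partial bijections on a finite set $Y$. A *word* is a string of letters and formal inverses of letters. Words act on the right, inverse letters act by the inverse maps, and the empty word acts as the identity. If $H$ is a group generated by an image of $I$, we write $\overline\alpha\in H$ for the value of a word $\alpha$.

**Theorem 2.5** (Auinger, Bitterlich and Otto [1]). *There is a finite $I$-generated group $H$ with the following property. For every $h\in H$ there is a word $\gamma_h$ of value $h$ such that, for all words $\alpha$ of value $h$ and all $y\in Y$,*

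$$y\cdot\alpha\ \text{is defined}\quad\Longrightarrow\quad y\cdot\gamma_h=y\cdot\alpha .$$

This is Theorem 2.4 of [1], together with the main lemma of that paper, applied to the inverse monoid generated by the partial bijections. Its proof shows that the actions of the words of a given value $h$ have a greatest element under inclusion.

Since the empty word has value $1_H$, the word $\gamma_{1_H}$ acts as the identity on $Y$. Apart from finiteness, the free group has the stated property, with $\gamma_h$ the reduced word for $h$. Thus only the finiteness of our models depends on [1]. The completeness and complexity results do not.

## 3 A translation that removes intersection

Let $T$ be a finite nonempty set of terms closed under subterms. We use a first-order vocabulary with a unary predicate for each letter, a binary predicate $E_t$ for each $t\in T$, and a unary proxy $P_{s,t}$ for all $s,t\in T$. The elements of a structure are called *states*. We write $s\le_pt$ if the state $p$ satisfies $P_{s,t}$.

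**Definition 3.1** (Proxy models). A *join structure* is a structure in which each $E_t$ is an equivalence relation and $E_{s\sqcup t}=(E_s\cup E_t)^*$ whenever $s\sqcup t\in T$. A *proxy model* for $T$ is a join structure satisfying $\mathit{setup}(T)$. This is the conjunction of all the following guarded sentences whose terms lie in $T$.

- (Order) The universal closures of the Order axioms, with $P_{s,t}x$ in place of $D_st$.
- (Locality) $\ \forall xy\,(E_sxy\to(P_{s,t}x\to P_{s,t}y))$.
- (Transfer) $\ \forall xy\,(E_sxy\to(P_{s,t}x\to E_txy))$.
- (Join) $\ \forall x\,\big(\forall y\,(E_{s\sqcup t}xy\to P_{s,r}y\wedge P_{t,r}y)\to P_{s\sqcup t,r}x\big)$.

Order and Transfer imply $E_{s\sqcap t}\subseteq E_s\cap E_t$, but the converse inclusion is not required. Likewise, $E_1$ need not be universal, and $s\le_pt$ may fail even when the $E_s$-class of $p$ lies inside its $E_t$-class.

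**Definition 3.2** (Translation). The map $tr^\bullet$ commutes with the Boolean connectives, and

$$tr^\bullet(Q)=Qx,\qquad tr^\bullet(D_st)=P_{s,t}x,\qquad tr^\bullet([t]\psi)=\forall y\,(E_txy\to tr^\bullet(\psi)(y)).$$

Let $T_\varphi$ be the set of subterms of terms in $\varphi$, which we may assume nonempty. Put

$$\sigma(\varphi):=tr^\bullet(\varphi)\wedge\mathit{setup}(T_\varphi).$$

This is the analogue of the translation $\sigma$ in [4]. It has polynomial size and can be written with two variables. Formulas and models travel in opposite directions:

$$\begin{array}{lcl}
\text{DAL}^D\text{-formula }\varphi&\xrightarrow{\ \ \sigma\ \ }&\text{guarded formula }\sigma(\varphi)\\[.4em]
\text{finite model }M&\longleftarrow&\text{finite proxy model }N
\end{array}$$

The lower arrow is constructed in Section 4. First we obtain small proxy models from types.

**Definition 3.3** (Type models). Fix $\varphi$ and put $T=T_\varphi$. Let $Cl(\varphi)$ consist of the subformulas of $\varphi$ and all $D_st$ with $s,t\in T$. A *type* is a set $\Delta\subseteq Cl(\varphi)$ that respects $\neg$ and $\wedge$, contains $\psi$ whenever it contains $[t]\psi$, and satisfies the Order axioms over $T$.

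A *type model* is a set of types with equivalence relations $E_t$, for $t\in T$, such that:

- (T1) If $\Delta E_t\Delta'$, then $\Delta$ and $\Delta'$ contain the same formulas of the forms $[t]\psi$ and $D_tu$.
- (T2) If $\Delta E_s\Delta'$ and $D_st\in\Delta$, then $\Delta E_t\Delta'$.
- (T3) $E_{s\sqcup t}\subseteq(E_s\cup E_t)^*$ whenever $s\sqcup t\in T$.
- (T4) If $[t]\psi\in Cl(\varphi)\setminus\Delta$, then $\psi\notin\Delta'$ for some $\Delta'$ with $\Delta E_t\Delta'$.
- (T5) If $D_{s\sqcup t}\,r\in Cl(\varphi)\setminus\Delta$, then some $\Delta'$ with $\Delta E_{s\sqcup t}\Delta'$ omits $D_sr$ or $D_tr$.

It is a type model *for* $\varphi$ if one of its types contains $\varphi$.

**Lemma 3.4.** *If there is a type model for $\varphi$, then $\sigma(\varphi)$ is satisfied in a finite join structure.*

*Proof.* Let $Q$ hold at $\Delta$ if $Q\in\Delta$, and let $P_{s,t}$ hold if $D_st\in\Delta$. Order holds because the states are types. Locality, Transfer and Join are given by (T1), (T2) and (T5). Order and (T2) give $E_s\cup E_t\subseteq E_{s\sqcup t}$, so by (T3) we have a join structure.

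By induction on $\psi\in Cl(\varphi)$, the formula $tr^\bullet(\psi)$ holds at $\Delta$ iff $\psi\in\Delta$. In the modal case, if $[t]\chi\in\Delta$, then by (T1) every $E_t$-related type contains $[t]\chi$, and hence $\chi$. The converse is (T4). ∎

The next argument follows the completeness proof of Kozen and Parikh for dynamic logic [14].

**Lemma 3.5.** *If $\varphi$ is consistent in $\mathbf H^D$, then there is a type model for $\varphi$.*

*Proof.* For $\Delta\subseteq Cl(\varphi)$, let $\widehat\Delta$ be the conjunction of the members of $\Delta$ and the negations of the other members of $Cl(\varphi)$. Let $S$ consist of those $\Delta$ for which $\widehat\Delta$ is consistent. These sets are types, one of them contains $\varphi$, and $\vdash\bigvee_{\Delta\in S}\widehat\Delta$.

Put $\Delta R_t\Delta'$ if $\widehat\Delta\wedge\langle t\rangle\widehat{\Delta'}$ is consistent. By S5, the relation $R_t$ is reflexive and symmetric. Let $E_t$ be its transitive closure. Normal modal reasoning gives

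$$\vdash\ \widehat\Delta\to[t]\bigvee\{\widehat{\Delta'}\mid\Delta R_t\Delta'\}.\tag{$*$}$$

(T1) If $\chi$ is $[t]\psi$ or $D_tu$, then $\vdash\chi\to[t]\chi$, by S5 or Locality. So membership of $\chi$ is preserved along the symmetric relation $R_t$.

(T2) If $D_st\in\Delta$, then Transfer gives $\vdash\widehat\Delta\wedge\langle s\rangle\widehat{\Delta'}\to\langle t\rangle\widehat{\Delta'}$. Hence $\Delta R_s\Delta'$ implies $\Delta R_t\Delta'$. By (T1), this applies at every step of an $R_s$-chain from $\Delta$.

(T3) Let $K$ be a class of $(E_s\cup E_t)^*$, and put $\chi=\bigvee_{\Delta\in K}\widehat\Delta$. By $(*)$, we have $\vdash\chi\to[s]\chi\wedge[t]\chi$. Necessitation and Induction yield $\vdash\chi\to[s\sqcup t]\chi$. So $K$ is closed under $R_{s\sqcup t}$.

(T4) If every $R_t$-successor of $\Delta$ contains $\psi$, then $(*)$ gives $\vdash\widehat\Delta\to[t]\psi$. So $[t]\psi\in\Delta$.

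(T5) If every $R_{s\sqcup t}$-successor of $\Delta$ contains $D_sr$ and $D_tr$, then $(*)$ and Join give $\vdash\widehat\Delta\to D_{s\sqcup t}\,r$. So $D_{s\sqcup t}\,r\in\Delta$. ∎

## 4 From proxy models to finite models

Fix a finite proxy model $N$ for $T$. We build a finite graph containing a path for every join that must be realized, and then glue together copies of this graph. The paths are made long enough that they create no unwanted intersections.

### 4.1 Links and Polygons

For a state $p$, put ${\uparrow_p}s=\{t\in T\mid s\le_pt\}$. By Locality and symmetry, $pE_sq$ implies ${\uparrow_p}s={\uparrow_q}s$.

**Definition 4.1** (Links). A *link*, or more specifically a *$j$-link*, is a triple $(p,j,q)$ with $j\in T$ and $pE_jq$. Its *label* is the set ${\uparrow_p}j={\uparrow_q}j$.

By Order, a $j$-link has $j$ in its label, and every label $F$ has the following properties, for terms in $T$:

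$$s\sqcap t\in F\iff s,t\in F,\qquad\quad s\in F\text{ or }t\in F\ \Longrightarrow\ s\sqcup t\in F,\qquad\quad 1\in F.\tag{$\dagger$}$$

These properties are inherited by intersections of labels.

**Lemma 4.2.** *Suppose that the label of $(p,j,q)$ contains $s$. Then $pE_sq$. If also $s\le_pt$, then the label contains $t$, and $s\le_qt$. The same holds with $p$ and $q$ exchanged.*

*Proof.* The three assertions follow from Transfer, transitivity of $\le_p$, and Locality, respectively. For the last sentence, note that $(q,j,p)$ is a link with the same label. ∎

**Definition 4.3** (Polygons). Let $\ell=(p,j,q)$ be a link, and let $r=s\sqcup t$ belong to its label. Let $K$ be the $E_r$-class of $p$, so that $q\in K$. Since $N$ is a join structure, $K$ is connected by $s$-links and $t$-links, and no such link leaves $K$.

A *tour* is a closed walk of $s$- and $t$-links from $p$ to $p$ that uses $(k,s,k)$ and $(k,t,k)$ for every $k\in K$. Choose a closed walk consisting of, in order:

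1. the link $\ell$;
2. a walk of $s$- and $t$-links from $q$ to $p$;
3. three tours.

The *polygon* $\Pi(\ell,r)$ is a simple cycle on new vertices, with one edge for each position in this walk. Each edge carries its link and the corresponding orientation, and each vertex carries the corresponding state. The first edge is the *base*.

Let $X$ be the disjoint union of all polygons, together with one separate edge for each link. A separate edge has two new, distinct ends, carrying the two states of its link.

The label of an edge is that of its link. The label of a path, traversed in either direction, is the intersection of its edge labels. The empty path has label $T$. For vertices $x,y$ of $X$, put

$$F(x,y)=\{t\in T\mid t\text{ is in the label of some path from }x\text{ to }y\}.$$

For each $t$, the condition $t\in F(x,y)$ defines an equivalence relation on vertices. We write $x/t$ for the class of $x$.

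**Lemma 4.4** (Gates). *For all vertices $x,y$:*

1. *If $s,t\in F(x,y)$ and $s\sqcap t\in T$, then $s\sqcap t\in F(x,y)$.*
2. *If $x,y$ are the ends of an edge, then $F(x,y)$ is the label of that edge.*
3. *The ends of any edge can be named $z,z'$ so that $F(x,z')\subseteq F(x,z)$. We call $z$ a gate for $x$.*

*Proof.* We have $F(x,x)=T$, and $F(x,y)=\emptyset$ for vertices in different components. The assertions are then clear except inside a polygon $\Pi(\ell,r)$. For such a polygon, use the notation of Definition 4.3, and put $F_*={\uparrow_p}r$.

Every edge of the polygon has a label containing $F_*$. Indeed, its link $(k,i,k')$ has $k\in K$ and $i\le_kr$, so ${\uparrow_k}i\supseteq{\uparrow_k}r=F_*$.

Conversely, if $u$ is in the label of a tour, then $s\le_ku$ and $t\le_ku$ for all $k\in K$. Join gives $r\le_pu$. Hence *every arc containing a whole tour has label exactly $F_*$, and this is contained in the label of every other arc*.

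(1) Let $x\ne y$. The set $F(x,y)$ is the union of the labels of the two arcs between $x$ and $y$. One of the three tours has neither $x$ nor $y$ in its interior, and so lies within one arc. Thus $F(x,y)$ is the label of the other arc, and it satisfies $(\dagger)$.

(2) The arc complementary to the edge contains a tour, so it contributes nothing beyond the label of the edge.

(3) If $x$ is an end of the edge $e$, take $z=x$. Otherwise, deleting $e$ leaves two arcs from $x$ to the ends of $e$. At most one tour contains $e$, and at most one has $x$ in its interior. So one of the two arcs contains a tour. Call its end $z'$, and let $A$ be the other arc, with end $z$.

The first arc has label $F_*$, which is contained in the label of $A$. The only other arc from $x$ to $z'$ is $A$ followed by $e$. Therefore $F(x,z')$ is contained in the label of $A$, and hence in $F(x,z)$. ∎

### 4.2 Gluing

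Let $I$ consist of the following partial bijections on the vertices of $X$:

- for any two vertices carrying the same state, the map sending the first to the second;
- for any two edges carrying the same link, the map sending the ends of the first to the corresponding ends of the second.

Each $g\in I$ preserves states. By Lemma 4.4(2), it also satisfies $F(xg,yg)=F(x,y)$ on its domain. It therefore induces a partial bijection on the classes for each $t$, given by

$$(x/t)\cdot g=(xg)/t\qquad\text{for }x\in\operatorname{dom}g.$$

This map is undefined on classes that miss $\operatorname{dom}g$. Let $Y$ be the disjoint union, over $t\in T$, of the sets of classes $x/t$. Apply Theorem 2.5 to this action of $I$ on $Y$, obtaining a finite group $H$ and words $\gamma_h$.

**Definition 4.5** (The glued structure). Let $U$ be the set of pairs $(x,h)$, with $x$ a vertex of $X$ and $h\in H$. Let $\pi(x,h)$ be the state carried by $x$.

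- A *jump* goes from $(x,h)$ to $(xg,h\overline g)$, where $g$ is a letter or inverse letter and $x\in\operatorname{dom}g$.
- A *$t$-step* goes from $(x,h)$ to $(y,h)$, where $x,y$ are the ends of an edge with $t$ in its label.

Both relations are symmetric. Let $\approx_t$ be the equivalence relation on $U$ generated by the jumps and the $t$-steps.

**Lemma 4.6.** *We have $(x,h)\approx_t(y,h')$ iff $(x/t)\cdot\gamma_{h^{-1}h'}=y/t$. In particular, $(x,h)\approx_t(y,h)$ iff $t\in F(x,y)$.*

*Proof.* Take a chain of jumps and $t$-steps from $(x,h)$ to $(y,h')$. Its jumps spell a word $\alpha$ with $\overline\alpha=h^{-1}h'$ and $(x/t)\cdot\alpha=y/t$. By Theorem 2.5, the word $\gamma_{h^{-1}h'}$ has the same effect on $x/t$.

Conversely, suppose that $(x/t)\cdot\alpha=y/t$. Read $\alpha$ letter by letter, each time moving by $t$-steps into the domain of the next letter and then jumping. Further $t$-steps lead to $(y,h\overline\alpha)$.

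The second assertion follows because $\gamma_{1_H}$ acts as the identity. ∎

**Lemma 4.7.** *For compound terms in $T$,*

$$\approx_{s\sqcap t}\;=\;\approx_s\cap\approx_t\qquad\text{and}\qquad\approx_{s\sqcup t}\;=\;(\approx_s\cup\approx_t)^*.$$

*Proof.* By $(\dagger)$, we have $\approx_{s\sqcap t}\;\subseteq\;\approx_s\cap\approx_t$ and $\approx_s\cup\approx_t\;\subseteq\;\approx_{s\sqcup t}$.

*Intersection.* The word in Lemma 4.6 does not depend on the term. It therefore suffices to show, for every word $\gamma$ and all vertices $x,y$, that

$$(x/s)\cdot\gamma=y/s\ \text{ and }\ (x/t)\cdot\gamma=y/t\quad\Longrightarrow\quad(x/(s\sqcap t))\cdot\gamma=y/(s\sqcap t).$$

We use induction on the length of $\gamma$. For the empty word, this is Lemma 4.4(1).

Let $\gamma=g\gamma'$. Both $x/s$ and $x/t$ meet $\operatorname{dom}g$, which is a single vertex or the pair of ends of an edge. Let $z$ be that vertex, or a gate for $x$ on that edge. Then $s,t\in F(x,z)$, and so $s\sqcap t\in F(x,z)$ by Lemma 4.4(1). Consequently $(x/u)\cdot g=(zg)/u$ for each $u\in\{s,t,s\sqcap t\}$. Now apply the induction hypothesis to $\gamma'$, $zg$ and $y$.

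*Join.* Put $r=s\sqcup t$. Jumps belong to $\approx_s$, so it remains to consider an $r$-step from $(x,h)$ to $(y,h)$, along an edge with link $\ell$. Let $g\in I$ map this edge to the base of $\Pi(\ell,r)$. The two points jump to $(xg,h\overline g)$ and $(yg,h\overline g)$. These are connected through the rest of the polygon by $s$-steps and $t$-steps. ∎

**Theorem 4.8** (Representation). *Let $N$ be a finite proxy model for $T$, and let $p_0$ be a state. There are a finite model $M$ and a map $\pi$ from $M$ to $N$, with $p_0$ in its range, such that for all points $w$ and all $s,t\in T$:*

1. *$\pi$ maps $[w]_t$ onto the $E_t$-class of $\pi(w)$;*
2. *$[w]_s\subseteq[w]_t$ iff $s\le_{\pi(w)}t$;*
3. *for every formula $\psi$ whose terms lie in $T$,*
$$M,w\models\psi\quad\text{iff}\quad N,\pi(w)\models tr^\bullet(\psi).$$

*Proof.* Every state is carried by some vertex, so choose $w_0\in U$ with $\pi(w_0)=p_0$. If $1\notin T$, let $W=U$. If $1\in T$, let $W$ be the $\approx_1$-class of $w_0$. Since every label then contains $1$, the set $W$ is closed under every $\approx_t$.

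Interpret each attribute $a\in T$ by $\approx_a$, and the other attributes arbitrarily. Let a letter hold at $w$ iff it holds at $\pi(w)$. By Lemma 4.7 and induction on terms, $\sim_t$ is the restriction of $\approx_t$ to $W$ for every $t\in T$.

(1) Jumps preserve states, and by Lemma 4.2 a $t$-step connects $E_t$-related states. Conversely, let $\pi(w)=p$ and $pE_tq$. From $w$, jump to the initial end of an edge carrying $(p,t,q)$. One $t$-step then reaches a point with state $q$.

(2) Put $p=\pi(w)$, and suppose that $s\le_pt$. Follow any chain of jumps and $s$-steps from $w$. By Lemma 4.2, the proxy $P_{s,t}$ remains true along the chain, and each of its $s$-steps is a $t$-step. Hence $[w]_s\subseteq[w]_t$.

Suppose instead that $s\not\le_pt$. Take an edge from $x$ to $y$ carrying $(p,s,p)$, and jump from $w$ to a point $(x,h)$. By Lemma 4.4(2), the set $F(x,y)={\uparrow_p}s$ contains $s$ but not $t$. By Lemma 4.6, the point $(y,h)$ lies in $[w]_s\setminus[w]_t$.

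(3) Use induction on $\psi$, with (1) for modalities and (2) for dependence atoms. ∎

**Corollary 4.9.** *For a DAL$^D$-formula $\varphi$, the following are equivalent:*

1. *$\varphi$ is satisfiable;*
2. *$\varphi$ is consistent in $\mathbf H^D$;*
3. *there is a type model for $\varphi$;*
4. *$\sigma(\varphi)$ is satisfied in a finite join structure;*
5. *$\varphi$ is satisfied in a finite model.*

*Proof.* Each statement implies the next, by soundness, Lemma 3.5, Lemma 3.4 and Theorem 4.8, respectively. The last implies the first. ∎

**Remark 4.10.** Theorem 4.8 has substantial content even for a single state. Given a finite lattice $L$, take its elements as attributes. Let $T$ consist of these and all terms $a\sqcap b$ and $a\sqcup b$, ordered by their values in $L$. This defines a proxy model with one state, and Theorem 4.8 embeds $L$ into the lattice of equivalence relations on a finite set. That is the theorem of Pudlák and Tůma [20].

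## 5 Transfer results from the translation

We can now answer the questions from the introduction. The first answer extends the finite model property of LFD [13] to all lattice terms.

**Theorem 5.1** (Finite model property). *Every satisfiable formula of DAL or DAL$^D$ has a finite model.*

*Proof.* This is the implication from (1) to (5) in Corollary 4.9. ∎

For complexity, we adapt Pratt's elimination method [18]. Pairs of types must be eliminated along with types, because an $(s\sqcup t)$-link can survive only while a path connects its two states.

**Theorem 5.2** (Complexity). *Satisfiability is ExpTime-complete for DAL and for DAL$^D$. A formula of length $n$ can be decided in time $2^{O(n^2)}$.*

*Proof.* The modalities $[a]$, $[b]$ and $[a\sqcup b]$ express two-agent S5 with common knowledge, whose satisfiability problem is ExpTime-hard [11].

For the upper bound, we decide condition (3) of Corollary 4.9. There are at most $2^{n+n^2}$ types. Start with all of them, and let each $E_t$ be the largest relation satisfying (T1). Apply the following operations until none makes a change.

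- Remove $(\Delta,\Delta')$ from $E_s$ whenever there is a $t$ with $D_st\in\Delta$ and $(\Delta,\Delta')\notin E_t$. For a given $s$, all such pairs are removed simultaneously.
- Replace $E_{s\sqcup t}$ by its intersection with $(E_s\cup E_t)^*$.
- Delete a type violating (T4) or (T5), and restrict all relations to the remaining types.

Condition (T1) persists, and all relations remain equivalences. For the first operation, this is because all types in an $E_s$-class contain the same atoms $D_st$. On that class, the operation therefore intersects $E_s$ with a fixed family of equivalence relations.

Any type model is initially contained in the current structure, in both its types and its relations. Each operation preserves this containment, by (T2), (T3), and (T4)–(T5), respectively. When the process stops, the structure satisfies (T1)–(T5). Thus there is a type model for $\varphi$ iff some surviving type contains $\varphi$.

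Every change removes a type or a pair from one of the relations. So the number of changes, and the time needed for each, are polynomial in $n$ and the number of types. ∎

Since $[1]$ is the universal modality, the same bound covers consequence from finitely many global assumptions.

**Theorem 5.3** (Completeness). *The system $\mathbf H^D$ derives exactly the valid DAL$^D$-formulas. The system $\mathbf H$ derives exactly the valid DAL-formulas.*

*Proof.* The first statement is the equivalence of (1) and (2) in Corollary 4.9.

For the second, take an $\mathbf H^D$-derivation of a valid DAL-formula $\varphi$. We eliminate the dependence atoms from it. Let $u$ be the join of a nonempty finite set of attributes that includes all those in the derivation. Replace $1$ everywhere by $u$. Then replace each $D_st$ by $\top$ if $s\le t$ holds in all lattices, and by $\bot$ otherwise.

This leaves $\varphi$ unchanged. It preserves the rules and the forms of tautologies, S5 axioms and Induction axioms. The other axioms become theorems of $\mathbf H$:

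- Order axioms become tautologies. For $D_t1$, this uses $t\le u$.
- A Locality axiom becomes $\top\to[s]\top$, or has antecedent $\bot$.
- A Transfer axiom follows from Monotonicity, or has antecedent $\bot$.
- A Join axiom has conclusion $\top$ if both $s\le r$ and $t\le r$ hold in all lattices. Otherwise its antecedent is $[s\sqcup t]$ applied to a contradiction, which S5 refutes.

Hence $\varphi$ is derivable in $\mathbf H$. ∎

**Remark 5.4.** The proviso in Monotonicity can be traded for one additional rule. Replace that schema by

$$[s]\varphi\vee[t]\varphi\to[s\sqcap t]\varphi\qquad\text{and}\qquad[s\sqcup t]\varphi\to[s]\varphi\wedge[t]\varphi,$$

and allow $[s\sqcap t]\varphi\to[r]\varphi$ to be inferred from $[s]Q\to[r]Q$ and $[t]Q\to[r]Q$. The rule preserves validity, as one sees by interpreting $Q$ as an $s$-class or a $t$-class.

Put $s\preceq t$ if every formula $[t]\varphi\to[s]\varphi$ is derivable. In this preorder, $\sqcap$ gives greatest lower bounds and $\sqcup$ gives upper bounds. If $s,t\preceq r$, then S5 gives $[r]\varphi\to[s][r]\varphi\wedge[t][r]\varphi$, and Induction gives $s\sqcup t\preceq r$. Thus the terms form a lattice modulo $\preceq$, and Monotonicity is derivable.

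Some such proviso or rule is necessary. Below, a substitution replaces attributes by terms and letters by formulas.

**Theorem 5.5** (No finite schematic axiomatization of DAL). *There is no finite set $\Sigma$ of valid DAL-formulas whose substitution instances generate all valid DAL-formulas by modus ponens and necessitation.*

*Proof.* Given $\Sigma$, choose $n\ge2$ greater than the depth of every term in it, with attributes having depth $0$. We construct a nonstandard interpretation that satisfies all instances of $\Sigma$ but refutes a valid formula.

*A lattice.* Let $\Omega=\{e_0,\dots,e_n,d_1,\dots,d_n\}$. Call a subset *closed* if it is $\Omega$, or if it contains at most one $d_i$ and contains $e_i$ whenever it contains $d_i$ and $e_{i-1}$. The closed sets form a lattice $L$ whose meet is intersection. The set $C=\{e_0,\dots,e_{n-1}\}$ is closed.

Write $A\sqsubseteq_mA'$ if $A\subseteq A'\subseteq A\cup\{e_0,\dots,e_m\}$. For closed sets and $m<n$,

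$$A\sqsubseteq_mA',\ B\sqsubseteq_mB'\quad\Longrightarrow\quad A\wedge B\sqsubseteq_mA'\wedge B',\quad A\vee B\sqsubseteq_{m+1}A'\vee B'.\tag{$\ddagger$}$$

The assertion for meets is clear. For joins, the two unions contain the same elements $d_i$. If there are at least two, both joins are $\Omega$. Otherwise closure adds at most one element $e_i$. It adds this element only on the primed side only if $i-1\le m$.

*The interpretation.* Take distinct attributes $c,a_1,\dots,a_n,b_1,\dots,b_n$. Put $f(a_i)=\{d_i\}$ and $f(b_i)=\{e_i\}$, and let $f$ send every other attribute to $\emptyset$. Extend $f$ recursively using the operations of $L$, with one exception:

$$f(c\sqcap c)=\{e_0\}.$$

On a two-point set, interpret $[t]$ by the identity relation if $f(t)\subseteq C$, and by the universal relation otherwise. Let a letter $Q$ hold at exactly one point.

Define $t_0(z)=z$ and $t_i(z)=(t_{i-1}(z)\sqcup a_i)\sqcap b_i$. Then $f(t_n(c))=\emptyset$, while $f(t_n(c\sqcap c))=\{e_n\}$. So our interpretation refutes the valid formula

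$$[t_n(c)]Q\to[t_n(c\sqcap c)]Q .$$

*The instances of $\Sigma$.* Let $\theta\in\Sigma$, and let $*$ be a substitution. For $u\in T_\theta$, let $v(u)$ be the ordinary value of $u$ in $L$ under the assignment $a\mapsto f(a^*)$. By induction on $u$,

$$v(u)\sqsubseteq_{\operatorname{depth}(u)}f(u^*).$$

The induction step is $(\ddagger)$, except when a compound $u$ has $u^*=c\sqcap c$. In that case $v(u)=\emptyset$ and $f(u^*)=\{e_0\}$. Since $\operatorname{depth}(u)<n$, it follows that $f(u^*)\subseteq C$ iff $v(u)\subseteq C$.

Let $E_u$ be the relation interpreting $[u^*]$. At both points, order $T_\theta$ by the inequalities valid in all lattices. Let each letter hold where its substitute holds. Since $v$ is monotone and preserves joins, this is a proxy model for $T_\theta$.

As $\theta$ is valid, Theorem 4.8 shows that $tr^\bullet(\theta)$ holds at both points. This says that $\theta^*$ holds at both points of our interpretation. Modus ponens and necessitation preserve this property, so the valid formula displayed above is not derivable. ∎

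## 6 Further Directions

**Size of models.** Type models have exponential size, but our construction also involves the group of Theorem 2.5. We have not obtained an elementary bound on the resulting finite models. Determining their optimal size is left open here.

**Language extensions.** The map in Theorem 4.8 is a bounded morphism for every term in $T$. It therefore preserves all bisimulation-invariant properties built from these relations and the dependence atoms, including those defined by modal fixed points. For such extensions, the remaining task is to decide whether a suitable finite proxy model exists.

**Translation patterns.** The reduction in [4] lands in the plain guarded fragment. Ours retains transitive closure as a condition on structures, which is why we proved the complexity bound by a separate elimination argument. It would be useful to know which other operations on relations can be removed by proxies. Our proof suggests a criterion: the finite pieces that witness an operation should have gates wherever they are glued.

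## 7 Conclusion

DAL has the finite model property, an ExpTime-complete satisfiability problem, and a complete calculus consisting of S5, lattice monotonicity and induction. All three results come from adding local dependence atoms and then replacing them by guarded proxies. The added atoms preserve the finite model property and the complexity class, and they allow a finite schematic axiomatization that DAL itself lacks.
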